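\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Diagonal stable systems with coefficients regular in one variable]{Transition density estimates for diagonal stable systems with coefficients regular in one variable only}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

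\begin{abstract}
We study the equation $dX_t=A(X_{t-})\,dZ_t$, where $Z$ is a cylindrical $\alpha$-stable process in $\Rd$ and $A$ is diagonal, bounded and uniformly positive. Kulczycki and Ryznar proved that the transition densities of $X$ and $Z$ are comparable when $A$ is H\"older continuous. We show that quantitative regularity of $a_{ii}$ is needed only in the variable $x_i$. A Dini condition in $x_i$ is enough if $A$ is uniformly continuous, and no weaker modulus is. If $A$ is just measurable in the other variables, this condition is enough if and only if $d=2$. In every dimension $\beta$-H\"older continuity in $x_i$ is enough if $\kappa d^{1/2-\beta/\alpha}<1$, where $\kappa<1$ is the relative oscillation of $a_{ii}^\alpha$. This threshold is sharp up to a factor depending only on $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, $\alpha\in(0,2)$, and let $Z_t=(Z_t^{(1)},\dots,Z_t^{(d)})$ have independent coordinates, each a standard symmetric $\alpha$-stable process with density $g_t$. The density of $Z_t$ is
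$$
G_t(x)=\prod_{i=1}^d g_t(x_i).
$$
The subject of this paper is the system
\begin{equation}\label{main}
dX_t=A(X_{t-})\,dZ_t,\qquad X_0=x,
\end{equation}
with a diagonal Borel matrix $A(x)=(a_{ij}(x))$. We suppose that there are $b_1,b_2>0$ and a bounded nondecreasing function $\omega$ such that for all $x\in\Rd$, $h\in\R$ and $i$
\begin{equation}\label{bounded}
b_1\le a_{ii}(x)\le b_2,
\end{equation}
\begin{equation}\label{own}
|a_{ii}(x+he_i)-a_{ii}(x)|\le\omega(|h|).
\end{equation}
Condition (\ref{own}) says nothing about the dependence of $a_{ii}$ on $x_j$ for $j\ne i$. The generator of (\ref{main}) is
$$
\calL=-\sum_{i=1}^d\s_i(x)\La_i,\qquad \s_i=a_{ii}^\alpha,\qquad \La_i=(-\partial_{x_i}^2)^{\alpha/2}.
$$
We fix $\kappa\in(0,1)$ and $r_0>0$ for which
\begin{equation}\label{osc}
|\s_i(x)-\s_i(y)|\le\kappa\,(\s_i(x)+\s_i(y))\quad\text{whenever } |x-y|\le r_0.
\end{equation}
This is not a restriction, since (\ref{bounded}) implies (\ref{osc}) with some $\kappa<1$. If $A$ is uniformly continuous, $\kappa$ can be taken as small as we wish. We work under either of two hypotheses.

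\medskip
\noindent\textbf{(D)} $\int_0^1\omega(r)\,\frac{dr}r<\infty$, and either $d=2$ or $\kappa\sqrt d<1$.

\smallskip
\noindent\textbf{(H)} $\omega(r)=b_3(r^\beta\wedge1)$, where $b_3>0$, $\beta\in(0,\alpha/2]$ and $\kappa\, d^{1/2-\beta/\alpha}<1$.

\begin{theorem}\label{mainthm}
Assume (\ref{bounded})--(\ref{osc}) and one of the hypotheses {\rm(D)}, {\rm(H)}.

(i) There is a Feller process $X$ which is a weak solution of (\ref{main}) for every starting point and has a positive, jointly continuous transition density $p^A(t,x,y)$. If $A$ is continuous, $X$ is the only weak solution.

(ii) For each $T>0$ there is $c_1=c_1(T,d,\alpha,b_1,b_2,\omega,\kappa,r_0)$ such that
\begin{equation}\label{comp}
c_1^{-1}G_t(x-y)\le p^A(t,x,y)\le c_1G_t(x-y),\qquad t\in(0,T],\ x,y\in\Rd.
\end{equation}

If in addition $A$ is uniformly continuous, the following statements hold too, with constants depending also on its modulus of continuity.

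(iii) For every $y$ and $q<\infty$ the distributions $\partial_tp^A(\cdot,\cdot,y)$ and $\La_ip^A(\cdot,\cdot,y)$ belong to $L^q_{loc}((0,\infty)\times\Rd)$, and $\partial_tp^A(t,x,y)=\calL p^A(t,\cdot,y)(x)$ for almost all $(t,x)$.

(iv) For $\gamma\in(0,\alpha\wedge1)$ there is $c_2$ such that for $t\in(0,T]$ and $x,x',y\in\Rd$
$$
|p^A(t,x,y)-p^A(t,x',y)|\le c_2|x-x'|^\gamma t^{-\gamma/\alpha}\big(G_t(x-y)+G_t(x'-y)\big).
$$

(v) If $\alpha>1$, then $|\nabla_xp^A(t,x,y)|\le c_3t^{-1/\alpha}p^A(t,x,y)$ for $t\in(0,T]$ and $x,y\in\Rd$.
\end{theorem}

Three special cases do not involve $\kappa$ at all.

\begin{corollary}\label{cor}
Under (\ref{bounded}), assertions (i) and (ii) hold in each of the following cases.

(a) $A$ is uniformly continuous and (\ref{own}) holds with $\int_0^1\omega(r)\frac{dr}r<\infty$. Here (iii)--(v) hold as well.

(b) $d=2$, $A$ is Borel and (\ref{own}) holds with $\int_0^1\omega(r)\frac{dr}r<\infty$.

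(c) $d\ge2$, $A$ is Borel and $|a_{ii}(x+he_i)-a_{ii}(x)|\le b_3|h|^{\alpha/2}$.
\end{corollary}

Our second theorem shows that little room is left in the hypotheses. All matrices in it are diagonal, continuous and satisfy (\ref{bounded}), so (\ref{main}) has a unique weak solution by \cite{BC}. We say that \emph{the lower bound fails} if there are no $T,c>0$ such that $\p^x(X_t\in dy)\ge cG_t(x-y)\,dy$ for all $x\in\Rd$ and $t\le T$.

\begin{theorem}\label{sharp}
Let $\alpha\in(0,2)$.

(i) Let $d\ge2$ and let $\omega$ be a bounded concave modulus of continuity with $\int_0^1\omega(r)\frac{dr}r=\infty$. There is $A$ with $|a_{ii}(x)-a_{ii}(y)|\le\omega(|x-y|)$ for which (\ref{comp}) is false for all $T$ and $c_1$.

(ii) Let $d\ge3$. There is $A\in C^\infty$ for which the lower bound fails, although (\ref{own}) holds with a Dini modulus, namely $\omega(r)=c\exp(-c'\sqrt{\log(1/r)})$ for $r<1$.

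(iii) There is $C=C(\alpha)$ with the following property. If $\kappa\in(0,1)$, $\beta\in(0,\alpha/2)$ and
$$
\kappa\,d^{1/2-\beta/\alpha}\ge C,
$$
then there is $A\in C^\infty$ for which the lower bound fails, although $1-\kappa\le\s_i\le1+\kappa$ (so that (\ref{osc}) holds) and (\ref{own}) holds with $\omega(r)=b_3(r^\beta\wedge1)$.
\end{theorem}

Thus, for given $\kappa$ and $d$, the infimum $\beta_*$ of the H\"older exponents in (\ref{own}) which guarantee (\ref{comp}) satisfies
\begin{equation}\label{critical}
\frac12-\frac{\log(C/\kappa)}{\log d}\le\frac{\beta_*}\alpha\le\Big(\frac12-\frac{\log(1/\kappa)}{\log d}\Big)_+.
\end{equation}
In particular $\alpha/2$ is the least exponent which works in all dimensions, even for matrices uniformly close to the identity. We do not determine $\beta_*$ exactly when $d\ge3$ and $\kappa\sqrt d>1$, and we make no claim of uniqueness for discontinuous $A$.

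The closest earlier result is \cite[Theorem 1.1]{KR}. There Kulczycki and Ryznar obtained (i), (ii), (iv), (v), and the equation in (iii) at every point, for $A$ H\"older continuous in all variables. Such matrices are covered by Corollary \ref{cor}(a). Their proof follows the parametrix construction of Chen and Zhang \cite{CZ}, which was later carried out for Dini continuous coefficients and absolutely continuous jump kernels \cite{CZ2}. Subsequent work on cylindrical noise, such as \cite{KRS,CHZ,KKS}, allows non-diagonal H\"older or Lipschitz matrices and gives smoothing properties of the semigroup, but not (\ref{comp}). For \emph{symmetric} processes jumping along the axes, (\ref{comp}) holds with no regularity at all. The lower bound is due to Xu \cite{Xu} and the upper bound to Kassmann, Kim and Kumagai \cite{KKK}. This covers the case $\omega=0$. If $a_{ii}$ is H\"older continuous in $x_i$ with an exponent larger than $\alpha/2$, the antisymmetric part of $\calL$ is of lower order in the sense of forms, a situation studied in \cite{FU,KW}. Under (D) or (H) this need not be so. As far as we know, (\ref{comp}) was not known in any of the three cases of Corollary \ref{cor}.

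The idea of the proof is to freeze only the $i$-th variable in the $i$-th coefficient. The frozen operator has rough coefficients, but it is symmetric, so \cite{Xu,KKK} apply to it. We have no pointwise bounds for the fractional derivatives of its kernel. We replace them by weighted local $L^2$ bounds, obtained by an argument in the spirit of Cordes \cite{Co} and Meyers \cite{Me}; this is where the number $\kappa d^{1/2-\beta/\alpha}$ appears. The examples in Theorem \ref{sharp}(ii) and (iii) amplify a tiny perturbation through many scales. The first of them is a laminate, as in \cite{CFM}. Related counterexamples for second order equations can be found in \cite{Na,LST}.

Section 2 contains notation and auxiliary facts. In Sections 3 and 4 we prove the two bounds in (\ref{comp}) for smooth coefficients, with constants independent of the smoothness. In Section 5 we pass to the limit and finish the proof of Theorem \ref{mainthm}. Theorem \ref{sharp} is proved in Section 6.

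\section{Preliminaries}

In Sections 2--5 we fix $T>0$. The letters $c,c',\dots$ stand for positive constants which vary from line to line. They depend only on $T,d,\alpha,b_1,b_2,\omega,\kappa,r_0$ and on the choice of cut-off functions, unless we indicate otherwise. We write $f\approx g$ if $f/g$ lies between two such constants. We put $Q_a=(-a,a)^d$ and denote by $\|\cdot\|_q$ the norm of $L^q$ and by $\la\cdot,\cdot\ra$ the scalar product of $L^2$. Further,
$$
\|f\|_{(s)}=\Big\|\Big(1+\sum_i\La_i\Big)^sf\Big\|_2,\qquad \calW=\bigcap_{k}W^{k,2}(\Rd).
$$
So $\|\cdot\|_{(s)}$ is a norm of the Sobolev space $W^{s\alpha,2}$. We have
$$
\La_if(x)=\text{p.v.}\int_\R(f(x)-f(x+he_i))\,\nu(h)\,dh,\qquad\nu(h)=\mathcal A_\alpha|h|^{-1-\alpha},
$$
with a constant $\mathcal A_\alpha>0$. The same formula for $\La_i^s$, $0<s\le1/2$, and Young's inequality bound the commutator with a function $b$:
\begin{equation}\label{commb}
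\|[\La_i^s,b]\|_{L^2\to L^2}\le c(s)\int_\R\sup_x|b(x+he_i)-b(x)|\,\frac{dh}{|h|^{1+s\alpha}}.
\end{equation}

We use the standard estimates $g_t(x)\approx t(t^{1/\alpha}+|x|)^{-1-\alpha}$ and $|g_t'(x)|\le cg_t(x)/(t^{1/\alpha}+|x|)$, see e.g.\ \cite{KR}. Let $\La$ be the one-dimensional version of $\La_i$. By scaling,
\begin{equation}\label{Lg}
\La g_t=-\partial_tg_t=(\alpha t)^{-1}(xg_t)',\qquad\text{hence}\qquad|\La_iG_t|\le ct^{-1}G_t.
\end{equation}

A positive finite function $w$ is called a \emph{$t$-weight} if $w=G_t*\mu$ for some measure $\mu\ge0$. A $t$-weight is an $s$-weight for all $s\le t$, and positive constants are $t$-weights for all $t$. If $w$ is an $r^\alpha$-weight, then $w(z+r\,\cdot)$ is a $1$-weight. Since $\nu(h)\le cg_1(h)$ for $|h|>1$ and $g_2\le cg_1$, every $1$-weight satisfies
\begin{equation}\label{weight}
w(x')\le c(a)w(x)\ \text{ if }x'-x\in Q_a,\qquad\int_{|h|>1}w(x+he_i)\nu(h)\,dh\le cw(x).
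\end{equation}

The first lemma is an averaged form of (\ref{comp}). It uses only (\ref{bounded}).

\begin{lemma}\label{average}
Every weak solution of (\ref{main}) satisfies, for $0\le s\le t$, $t>0$ and $y\in\Rd$,
$$
\E^xG_t(X_s-y)\le cG_t(x-y),\qquad \p^x(X_t-y\in Q_{t^{1/\alpha}})\ge c't^{d/\alpha}G_t(x-y).
$$
\end{lemma}

\begin{proof}
The first bound follows from (\ref{Lg}), It\^o's formula and Gronwall's lemma. For the second we may assume by scaling that $t=1$ and $y=0$. Take a nonzero $\varphi\in C_c^\infty(-1,1)$ with $0\le\varphi\le1$. The function $-\La\varphi/g_1$ is bounded and continuous, it is positive at the zeros of $\varphi$, and it has a positive lower bound near infinity. So there are $\eps,K>0$ such that for all $\s\in[b_1^\alpha,b_2^\alpha]$
$$
-\s\La\varphi\ge\eps g_1-K\varphi,\qquad|\s\La g_1|\le Kg_1.
$$
Then $\psi_s=e^{-Ks}(\varphi+\eps sg_1)$ satisfies $\partial_s\psi_s\le-\s\La\psi_s$. Therefore $\Psi_s(x)=\prod_i\psi_s(x_i)$ satisfies $\partial_s\Psi_s\le\calL\Psi_s$. By It\^o's formula $\E^x\Psi_0(X_1)\ge\Psi_1(x)\ge cG_1(x)$.
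\end{proof}

If $\s_i\in C_b^\infty$, then (\ref{main}) has a unique solution. It is a Markov process and its law depends continuously on $x$. Put $\calL^*f=-\sum_i\La_i(\s_if)$. A solution of $\partial_tu=\calL u$ or $\partial_tu=\calL^*u$ is called \emph{regular} if it is a smooth function of $t$ with values in every $W^{k,2}$.

\begin{lemma}\label{smooth}
Let $\s_i\in C_b^\infty$. Then $\calL$ and $\calL^*$ generate mutually adjoint analytic semigroups on $L^2$. The solutions $e^{t\calL}f$ and $e^{t\calL^*}f$ are regular for $t>0$ if $f\in L^2$, and for $t\ge0$ if $f\in\calW$. We have $\E^xf(X_t)=e^{t\calL}f(x)$ for $f\in\calW$. If $X_0$ has a density $f\in L^2$, then $X_t$ has the density $e^{t\calL^*}f$.
\end{lemma}

\begin{proof}
By (\ref{commb}) the form $\lambda\la u,v\ra+\sum_i\la\La_i^{1/2}u,\La_i^{1/2}(\s_iv)\ra$ is bounded and coercive on $W^{\alpha/2,2}$ for large $\lambda$. This gives the semigroups. It also shows that $\lambda-\calL$ and $\lambda-\calL^*$ are isomorphisms from $W^{k+\alpha/2,2}$ onto $W^{k-\alpha/2,2}$ for $k=0$. Difference quotients extend this to integers $k\ge0$, and interpolation to real $k\ge0$. So the $n$-th powers of the generators have domain $W^{n\alpha,2}$, and regularity follows. The last two assertions follow from It\^o's formula and duality.
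\end{proof}

The following theorem is the only deep result which we import for the estimates.

\begin{theorem}[Xu \cite{Xu}; Kassmann, Kim and Kumagai {\cite[Theorem 1.1]{KKK}}]\label{KKK}
Let $k$ be a symmetric function with $K^{-1}\le|h|^{1+\alpha}k(x,x+he_i)\le K$. The Dirichlet form
$$
\sum_i\int_\Rd\int_\R(u(x+he_i)-u(x))^2k(x,x+he_i)\,dh\,dx,\qquad u\in W^{\alpha/2,2},
$$
has a continuous heat kernel. It is comparable with $G_t(x-y)$ for all $t>0$ and $x,y\in\Rd$, with constants depending only on $d,\alpha,K$.
\end{theorem}

For $\s_i\in C_b^\infty$ and $y\in\Rd$ we define the partially frozen operator
$$
\calL^y=-\sum_i\s_i^y\La_i,\qquad\s_i^y(x)=\s_i(x_1,\dots,x_{i-1},y_i,x_{i+1},\dots,x_d).
$$
The function $\s_i^y$ satisfies (\ref{osc}). It does not depend on $x_i$, so it commutes with all powers of $\La_i$. Hence $\calL^y$ is self-adjoint, and its form is as in Theorem \ref{KKK} with $k(x,x+he_i)=\s_i^y(x)\nu(h)/2$. Let $p^y(t,z,z')$ be the kernel of $P^y_t=e^{t\calL^y}$. It is symmetric and
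\begin{equation}\label{py}
p^y(t,z,z')\approx G_t(z-z').
\end{equation}
By Lemma \ref{smooth} it has integral one, and $p^y(\cdot,\cdot,z')$ is a regular solution for $t>0$.

The last lemma of this section controls the error made by cutting off a function.

\begin{lemma}\label{cutoff}
Let $\chi,\tilde\chi\in C_c^\infty(\Rd)$, with $\tilde\chi=1$ within distance $1$ of the support of $\chi$. Put $C_if=\La_i(\chi f)-\chi\La_if$. If $f\in\calW$ and $|f|\le w$ for a $1$-weight $w$, then for $q\in[2,\infty)$ and $\eps>0$
\begin{align}
\|C_if\|_{(-1/2)}&\le cw(0),\label{C1}\\
\|C_if\|_2&\le cw(0)+c\|\tilde\chi f\|_{(1/2)},\label{C2}\\
\|C_if\|_q&\le c(\eps,q)w(0)+\eps\|\La_i(\tilde\chi f)\|_q.\label{C3}
\end{align}
\end{lemma}

\begin{proof}
We have $C_if(x)=\text{p.v.}\int(\chi(x)-\chi(x+he_i))f(x+he_i)\nu(h)\,dh$. By (\ref{weight}) and Young's inequality, the integral over $|h|>1$ has $L^q$ norm at most $cw(0)$. The integral over $|h|\le1$ defines an antisymmetric operator $S$, and $Sf=S(\tilde\chi f)$. Adding and subtracting $v(x)$ we get
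$$
\|Sv\|_q\le c\|v\|_q+c\int_{-1}^1\|v(\cdot+he_i)-v\|_q\,|h|^{-\alpha}dh.
$$
By Plancherel's theorem $\|v(\cdot+he_i)-v\|_2\le2|h|^{\alpha/2}\|v\|_{(1/2)}$. Thus $\|Sv\|_2\le c\|v\|_{(1/2)}$ and, by duality, $\|Sv\|_{(-1/2)}\le c\|v\|_2$. This proves (\ref{C1}) and (\ref{C2}).

Next, $v=g_a*v+\int_0^ag_s*\La_iv\,ds$ for $a>0$, where the convolutions act on $x_i$. Also $\|g_s(\cdot+h)-g_s\|_1\le c|h|^{\alpha/2}s^{-1/2}$. Hence
$$
\|v(\cdot+he_i)-v\|_q\le c|h|^{\alpha/2}(a^{-1/2}\|v\|_q+a^{1/2}\|\La_iv\|_q),
$$
and a small $a$ gives (\ref{C3}).
\end{proof}

\section{Upper bound estimates}

In this section and the next we assume that $\s_i\in C_b^\infty$ and that the hypotheses of Theorem \ref{mainthm} hold. The key step is Proposition \ref{key}. It says that over a short time, a solution of $\partial_tm=\calL^*m$ evolves at the point $y$ almost as it would under $\calL^y$. Both bounds in (\ref{comp}), as well as the continuity of the density, will be derived from it.

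Under (D) we put $\theta=0$. Under (H) we fix $\theta\in(0,\beta/\alpha)$ such that $\kappa d^{1/2-\theta}<1$.

\begin{lemma}\label{garding}
Let $s\in[0,1/2]$ and $\lambda_i\in[b_1^\alpha,b_2^\alpha]$. Let $\tau_i$ be functions with $|\tau_i/\lambda_i-1|\le\kappa$ and $\|[\La_i^s,\tau_i]\|_{L^2\to L^2}\le K$. Put $\calM=-\sum_i\tau_i\La_i$ and $J=1+\sum_i\lambda_i\La_i$. Then for $v\in\calW$
$$
\la v-\calM v,J^{1-2s}v\ra\ge(1-\kappa d^{1/2-s})\|J^{1-s}v\|_2^2-cK\|J^{1-s}v\|_2\|J^{1-2s}v\|_2.
$$
\end{lemma}

\begin{proof}
Put $f=J^{1-2s}v$, $M_i=\lambda_i\La_i$ and $\rho_i=\tau_i/\lambda_i-1$. The left-hand side equals
$$
\|J^{1-s}v\|_2^2+\sum_i\big\la M_i^{1-s}v,\ \rho_iM_i^sf+[M_i^s,\rho_i]f\big\ra.
$$
For numbers $m_i\ge0$ we have $\sum m_i^{2-2s}\le(\sum m_i)^{2-2s}$ and $\sum m_i^{2s}\le d^{1-2s}(\sum m_i)^{2s}$. So by Plancherel's theorem
$$
\sum_i\|M_i^{1-s}v\|_2^2\le\|J^{1-s}v\|_2^2,\qquad\sum_i\|M_i^sf\|_2^2\le d^{1-2s}\|J^{1-s}v\|_2^2.
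$$
It remains to apply the Cauchy--Schwarz inequality.
\end{proof}

Fix $\chi\in C_c^\infty(Q_1)$ with $\int\chi^2=1$, and $\tilde\chi\in C_c^\infty(Q_3)$ equal to $1$ on $Q_2$. Let $C_i$ be as in Lemma \ref{cutoff}, and let $r_1=1\wedge (r_0/(6\sqrt d))$.

\begin{lemma}\label{local}
Let $y,z\in\Rd$, $r\le r_1$, $\tau_i(x)=\s_i(z+rx)$ and $\tau_i^0(x)=\s_i^y(z+rx)$. Let $m,u$ be regular solutions of
$$
\partial_tm=-\sum_i\La_i(\tau_im),\qquad\partial_tu=-\sum_i\tau_i^0\La_iu,\qquad t\in[1/2,2].
$$
Suppose that $|m|\le w_1$ and $|u|\le w_2$, where $w_1,w_2$ are $1$-weights. Then
$$
\int_1^2\|\chi m\|_{(\theta)}^2\,dt\le cw_1(0)^2,\qquad\int_1^2\Big(\|\chi u\|_{(1-\theta)}^2+\sum_i\|C_iu\|_2^2\Big)dt\le cw_2(0)^2.
$$
\end{lemma}

\begin{proof}
We may assume that $w_1(0)=w_2(0)=1$. Let $\pi$ be the nearest point projection onto $\overline{Q}_3$; it acts on each coordinate separately. Let $\lambda_i$ be the average of the supremum and the infimum of $\tau_i\circ\pi$. By (\ref{osc}), $|\tau_i\circ\pi/\lambda_i-1|\le\kappa$. Let $\calM$ and $J$ be the operators of Lemma \ref{garding} for the coefficients $\tau_i\circ\pi$. Define $\calM^0$ in the same way from $\tau_i^0\circ\pi$.

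\emph{Step 1.} The estimate of $m$ is trivial if $\theta=0$. So assume (H) and put $s=\theta$. Since $s\alpha<\beta$, (\ref{commb}) shows that Lemma \ref{garding} applies with $K\le c$. Let $\zeta(t)$ be smooth, with $\zeta(1/2)=0$ and $\zeta=1$ on $[3/4,2]$. The function $f=\zeta\chi m$ is supported in $Q_3$, so
$$
\partial_tf=\calM^*f+F,\qquad F=\zeta'\chi m+\zeta\sum_iC_i(\tau_im).
$$
By (\ref{C1}), $\|F\|_{(-1/2)}\le c$, and also $\|f\|_2\le c$. Put $v=J^{2s-1}f$. As $s\le1/2$, we have $\|v\|_{(1/2)}\le c\|J^sf\|_2$ and $0\le\la f,v\ra\le c$. By Lemma \ref{garding},
$$
\frac12\frac d{dt}\la f,v\ra=\la f,\calM v\ra+\la F,v\ra\le-(1-\kappa d^{1/2-s})\|J^sf\|_2^2+c\|J^sf\|_2+c.
$$
Integration in time gives $\int_{3/4}^2\|\chi m\|_{(s)}^2dt\le c$.

\emph{Step 2.} The equation for $u$ can be written as $\partial_tu=-\sum_i\La_i(\tau_i^0u)$. Step 1 applies to it with $s=1/2$, $K=0$ and $\tilde\chi$ in place of $\chi$, because $\kappa<1$. Thus $\int_{3/4}^2\|\tilde\chi u\|_{(1/2)}^2dt\le c$. By (\ref{C2}), $\int_{3/4}^2\|C_iu\|_2^2dt\le c$.

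\emph{Step 3.} Now let $\zeta=0$ on $[1/2,3/4]$ and $\zeta=1$ on $[1,2]$, and put $f=\zeta\chi u$. Then $\partial_tf=\calM^0f+F$ with $F=\zeta'\chi u+\zeta\sum_i\tau_i^0C_iu$. By Step 2, $\int\|F\|_2^2dt\le c$. The operator $-\calM^0$ is symmetric and nonnegative, and
$$
\frac12\frac d{dt}\la-\calM^0f,f\ra=-\|\calM^0f\|_2^2-\la F,\calM^0f\ra.
$$
Hence $\int\|\calM^0f\|_2^2dt\le c$. It remains to show that $\|f\|_{(1-\theta)}\le c\|\calM^0f\|_2+c\|f\|_2$. If $\kappa d^{1/2-\theta}<1$, this follows from Lemma \ref{garding} with $s=\theta$ and $K=0$. Otherwise $d=2$ and $\theta=0$, and we use Bernstein's classical planar argument. Since $\la\La_1f,\La_2f\ra\ge0$,
$$
c\|\La_1f\|_2^2\le\big\la-\calM^0f,\ \La_1f/(\tau_2^0\circ\pi)\big\ra\le c'\|\calM^0f\|_2\|\La_1f\|_2.
$$
The term $\La_2f$ is handled in the same way.
\end{proof}

Put
$$
\tilde\omega(r)=\int_\R\omega(r(1+|h|))g_1(h)\,dh,\qquad\Omega(\delta)=\sum_{j\ge1}\tilde\omega\big((2^{-j}\delta)^{1/\alpha}\big).
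$$
Under both hypotheses $\int_0^1\omega(r(1+|h|))\frac{dr}r\le c+c\log(1+|h|)$. So $\int_0^1\tilde\omega(r)\frac{dr}r<\infty$, and the nondecreasing function $\Omega$ tends to $0$ as $\delta\to0$.

\begin{proposition}\label{key}
Let $0<\delta\le r_1^\alpha\wedge t_1$ and let $w$ be a $t_1$-weight. If $m$ is a regular solution of $\partial_tm=\calL^*m$ on $[t-2\delta,t]$ with $|m|\le w$, then for all $y\in\Rd$
$$
\Big|m(t,y)-\int_\Rd m(t-\delta,z)p^y(\delta,z,y)\,dz\Big|\le c\Big(\Omega(\delta)+\frac\delta{t_1}\Big)w(y).
$$
The constant $c$ does not depend on $t_1$.
\end{proposition}

\begin{proof}
Put $u(s,x)=p^y(s,x,y)$. By (\ref{py}), $\la m(t-s),u(s)\ra\to m(t,y)$ as $s\to0$. Moreover
$$
\frac d{ds}\la m(t-s),u(s)\ra=\sum_i\int_\Rd H_i(s,x)\,dx,\qquad H_i(s)=m(t-s)\,(\s_i-\s_i^y)\,\La_iu(s).
$$
So it is enough to prove that for $r^\alpha=2^{-j}\delta$, $j\ge1$,
\begin{equation}\label{dyadic}
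\Big|\int_{r^\alpha}^{2r^\alpha}\int_\Rd H_i\,dx\,ds\Big|\le c\Big(\tilde\omega(r)+\frac{r^\alpha}{t_1}\Big)w(y).
\end{equation}
Fix $z\in\Rd$. The functions
$$
\hat m(s,x)=m(t+(s-3)r^\alpha,z+rx),\qquad\hat u(s,x)=u(sr^\alpha,z+rx)
$$
satisfy the assumptions of Lemma \ref{local} with $w_1(0)=w(z)$ and $w_2(0)=cG_{r^\alpha}(z-y)$. Let $b$ be $\tau_i-\tau_i^0$ composed with the projection onto $\overline Q_1$. By (\ref{own}), $|b|\le c\,\omega(r+|z_i-y_i|)$. Under (H), (\ref{commb}) gives $\|[\La_i^\theta,b]\|_{L^2\to L^2}\le cr^\beta\le c\,\omega(r)$. So under both hypotheses
$$
\|bf\|_2+\|\La_i^\theta(bf)\|_2\le c\,\omega(r+|z_i-y_i|)\|f\|_{(\theta)}.
$$
With $\hat m$ taken at time $3-s$ and $\hat u$ at time $s$, we have
$$
\int\chi^2\hat m\,b\,\La_i\hat u\,dx=\big\la\La_i^\theta(b\chi\hat m),\La_i^{1-\theta}(\chi\hat u)\big\ra-\la b\chi\hat m,C_i\hat u\ra.
$$
We integrate over $s\in[1,2]$, use Lemma \ref{local} and return to the original variables. This gives
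$$
\Big|\int_{r^\alpha}^{2r^\alpha}\!\!\int_\Rd r^{-d}\chi^2\Big(\frac{x-z}r\Big)H_i\,dx\,ds\Big|\le c\,\omega(r+|z_i-y_i|)\,w(z)\,G_{r^\alpha}(z-y).
$$
Now integrate in $z$. As $\int\chi^2=1$, the left-hand side of (\ref{dyadic}) is at most the integral of the last expression.

It suffices to estimate that integral for $w=G_{t_1}(\cdot-x)$, when it is a product of $d$ factors. The factor of a coordinate $k\ne i$ is $g_{t_1+r^\alpha}(y_k-x_k)\le cg_{t_1}(y_k-x_k)$. With $a=y_i-x_i$, the remaining factor is
$$
\int_\R\omega(r+|h|)\,g_{t_1}(a+h)\,g_{r^\alpha}(h)\,dh.
$$
For $|h|^\alpha\le t_1$ we use $g_{t_1}(a+h)\le cg_{t_1}(a)$. For $|h|^\alpha>t_1$ we use $g_{r^\alpha}(h)\le cr^\alpha t_1^{-1}g_{t_1}(h)$ and the boundedness of $\omega$. So this factor is at most $c(\tilde\omega(r)+r^\alpha/t_1)g_{t_1}(a)$, and (\ref{dyadic}) follows.
\end{proof}

\begin{proposition}\label{upper}
The process $X$ has a transition density $p(t,x,y)$, and $p(t,x,y)\le cG_t(x-y)$ for $t\le T$. For $t>0$ the functions $p(\cdot,x,\cdot)$ and $p(\cdot,\cdot,y)$ are regular solutions of $\partial_tm=\calL^*m$ and $\partial_tu=\calL u$, respectively.
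\end{proposition}

\begin{proof}
Let $X_0$ have a density $m_0\in C_c^\infty$ and let $m(t)=e^{t\calL^*}m_0$. For $\eps>0$ and $t_0\le r_1^\alpha$ put
$$
w_t=G_t*m_0+\eps,\qquad N=\sup\{m(t,y)/w_t(y):\ 0<t\le t_0,\ y\in\Rd\}.
$$
The number $N$ is finite by Lemma \ref{smooth}. On $[t/2,t]$ we have $m\le cNw_t$. Apply Proposition \ref{key} with $t_1=t$ and $\delta=at$, where $0<a\le1/4$. By (\ref{py}) and Lemma \ref{average},
$$
\int m(t-\delta,z)p^y(\delta,z,y)\,dz\le c(a)\,\E G_t(X_{t-\delta}-y)\le c(a)w_t(y).
$$
Hence $N\le c(a)+c(\Omega(t_0)+a)N$. For small $a$ and $t_0$ this gives $N\le c$. Letting $\eps\to0$ and $m_0\to\delta_x$, we obtain $\p^x(X_t\in dy)\le cG_t(x-y)\,dy$ for $t\le t_0$. The Markov property extends this to $t\le T$.

In particular the density is in $L^2$. By Lemma \ref{smooth} it has a version which is a regular solution in $(t,y)$. By continuity in $y$, this version satisfies the upper bound and the Chapman--Kolmogorov equation everywhere. The upper bound also shows that the identity $\E^xf(X_s)=e^{s\calL}f(x)$ extends from $\calW$ to $L^2$. So $p(t+s,\cdot,y)=e^{s\calL}p(t,\cdot,y)$, which gives the last assertion.
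\end{proof}

\section{Lower bound estimates}

Near the diagonal we apply Proposition \ref{key} with a constant weight. Lemma \ref{average} then carries the bound to distant points.

\begin{proposition}\label{lower}
For $t\le T$ and $x,y\in\Rd$ we have $p(t,x,y)\ge cG_t(x-y)$.
\end{proposition}

\begin{proof}
Let $t\le r_1^\alpha\wedge T$ and $x-y\in Q_{t^{1/\alpha}}$. Use Proposition \ref{key} with $m=p(\cdot,x,\cdot)$, $\delta=t/4$ and $w\equiv ct^{-d/\alpha}$, and let $t_1\to\infty$. By (\ref{py}) and Lemma \ref{average},
$$
p(t,x,y)\ge c\,\E^xG_{t/4}(X_{3t/4}-y)-c'\Omega(t)t^{-d/\alpha}\ge(c''-c'\Omega(t))\,t^{-d/\alpha}.
$$
This is at least $ct^{-d/\alpha}$ if $t$ is small. For such $t$ and arbitrary $x,y$, Lemma \ref{average} gives
$$
p(2t,x,y)=\E^xp(t,X_t,y)\ge ct^{-d/\alpha}\,\p^x(X_t-y\in Q_{t^{1/\alpha}})\ge cG_{2t}(x-y).
$$
The Chapman--Kolmogorov equation extends the bound to all $t\le T$.
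\end{proof}

\section{Feller semigroup}

We now remove the smoothness assumption by a compactness argument. In the two lemmas of this section the coefficients are still smooth.

\begin{lemma}\label{equi}
Let $0<t_0<T$. On $[t_0,T]\times\Rd\times\Rd$ the function $p$ has a modulus of continuity which depends only on $t_0,T,d,\alpha,b_1,b_2,\omega,\kappa,r_0$.
\end{lemma}

\begin{proof}
\emph{The variable $x$.} Let $|x-x'|\le r$, $K\ge2$ and $s_j=K^jr^\alpha$. Put $\mu_j=p(s_j,x,\cdot)-p(s_j,x',\cdot)$ and $a_j=\int\mu_j^+=\int\mu_j^-$. Suppose that $s_{j+1}\le T$, and let $B$ be the ball of radius $s_{j+1}^{1/\alpha}$ about $x$. By Proposition \ref{upper}, both $\mu_j^\pm$ have mass at most $c/K$ outside $B$. By Proposition \ref{lower}, $p(s_{j+1}-s_j,z,\cdot)\ge c_0G_{s_{j+1}}(\cdot-x)$ for $z\in B$. Here $c$ and $c_0$ do not depend on $K$. So the images of $\mu_j^+$ and $\mu_j^-$ at time $s_{j+1}$ have a common part of mass at least $c_0(a_j-c/K)$. Hence
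$$
a_{j+1}\le(1-c_0)a_j+c_0c/K,\qquad\text{and so}\qquad a_j\le(1-c_0)^j+c/K.
$$
Choose $K$ and $j$ large and then $r$ small. We see that the functions $x\mapsto\E^xf(X_{t_0/2})$, $|f|\le1$, are uniformly equicontinuous. Taking $f=p(t-t_0/2,\cdot,y)$ settles the variable $x$. By (\ref{py}), the same argument applies to $P^y_\delta f$ for each fixed $\delta>0$.

\emph{The variable $t$.} We have
$$
|p(t+s,x,y)-p(t,x,y)|\le c\int G_s(x-z)|p(t,z,y)-p(t,x,y)|\,dz,
$$
and the previous step applies.

\emph{The variable $y$.} Let $\delta\le r_1^\alpha\wedge (t_0/4)$ and $f=p(t-\delta,x,\cdot)$. Then $\|f\|_2+\|f\|_\infty\le c(t_0)$. Proposition \ref{key} with a constant weight gives
$$
|p(t,x,y)-P_\delta^yf(y)|\le c(t_0)\Omega(\delta)\quad\text{for all }y.
$$
So it suffices to show, for fixed $\delta$, that $\|P^y_\delta f-P^{y'}_\delta f\|_\infty\to0$ uniformly as $|y-y'|\to0$. Put $u=P^{y'}_sf$ and $v=P^y_sf-u$. Then
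$$
\frac12\frac d{ds}\|v\|_2^2=-\sum_i\big\la\s_i^y\La_i^{1/2}v+(\s_i^y-\s_i^{y'})\La_i^{1/2}u,\La_i^{1/2}v\big\ra\le c\,\omega(|y-y'|)^2\sum_i\|\La_i^{1/2}u\|_2^2.
$$
The integral of the last sum over $s>0$ is at most $c\|f\|_2^2$. So $\|v(\delta)\|_2\le c(t_0)\omega(|y-y'|)$. Since the functions $v(\delta)$ are uniformly equicontinuous, their supremum norms tend to $0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm} (i) and (ii)]
Let $\s_i^n$ be standard mollifications of $\s_i$, so that $\s_i^n\to\s_i$ almost everywhere. The corresponding matrices satisfy (\ref{bounded}), (\ref{osc}), and (\ref{own}) with $c\,\omega$ in place of $\omega$. Let $p_n$ be their transition densities. By Lemma \ref{equi}, a subsequence converges locally uniformly on $(0,\infty)\times\Rd\times\Rd$ to a continuous function $p^A$. By Propositions \ref{upper} and \ref{lower} it satisfies (\ref{comp}).

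By dominated convergence, $p^A$ has integral one and satisfies the Chapman--Kolmogorov equation. By (\ref{comp}) and continuity it defines a Feller semigroup $P_t^A$. Dominated convergence in It\^o's formula also gives
$$
P_t^Af(x)=f(x)+\int_0^tP_s^A\calL f(x)\,ds,\qquad f\in C_b^2(\Rd).
$$
So the associated Feller process $X$ solves the martingale problem for $\calL$. Hence it is a semimartingale whose characteristics are given by $\calL$ \cite[Theorem II.2.42]{JS}. The process $\int_0^tA(X_{s-})^{-1}dX_s$ then has the deterministic characteristics of $Z$, so it is a cylindrical $\alpha$-stable process \cite[Section II.4]{JS}. Thus $X$ is a weak solution of (\ref{main}). For continuous, bounded and nondegenerate $A$ the weak solution is unique by \cite{BC}.
\end{proof}

In the rest of this section constants may also depend on a modulus of continuity of the $\s_i$ and on the exponents $q,\gamma$.

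\begin{lemma}\label{Lq}
Let $\gamma\in(0,\alpha)\setminus\{1\}$ and $q<\infty$. There is $r_2>0$ with the following property. Let $r\le r_2$, $x_0\in\Rd$ and $\tau_i(x)=\s_i(x_0+rx)$. Let $u$ be a regular solution of $\partial_tu=-\sum_i\tau_i\La_iu$ on $[1/2,2]$, with $|u|\le w$ for a $1$-weight $w$. Then
$$
\sum_i\|\La_iu\|_{L^q((1,2)\times Q_1)}+\|u(2)\|_{C^\gamma(Q_1)}\le cw(0).
$$
For $\gamma>1$ the symbol $C^\gamma$ means $C^{1,\gamma-1}$.
\end{lemma}

\begin{proof}
We may assume that $q$ is large. We may also assume that $\inf w>0$, by adding a small constant to $w$. In this proof $\|\cdot\|$ is the norm of $L^q((1/2,2)\times\Rd)$. For $\lambda_j\in[b_1^\alpha,b_2^\alpha]$, the symbols $|\xi_i|^\alpha/(\mathrm i\xi_0+\sum_j\lambda_j|\xi_j|^\alpha)$ satisfy the assumptions of the Marcinkiewicz multiplier theorem \cite[Chapter IV]{St}. So for $f$ vanishing near $t=1/2$,
\begin{equation}\label{maxreg}
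\sum_i\|\La_if\|\le c\Big\|\partial_tf+\sum_i\lambda_i\La_if\Big\|.
\end{equation}
Let $\zeta(t)$ vanish near $1/2$ and equal $1$ on $[1,2]$. Let $0\le\varphi\in C_c^\infty(Q_2)$ equal $1$ on $Q_1$. For $z\in\Rd$ put $\varphi_z=\varphi(\cdot-z)$, $f_z=\zeta\varphi_zu$, $\lambda_i=\tau_i(z)$ and $C_i^z=[\La_i,\varphi_z]$. Then
\begin{equation}\label{fz}
\partial_tf_z+\sum_i\lambda_i\La_if_z=\zeta'\varphi_zu+\zeta\sum_i\lambda_iC_i^zu+\sum_i(\lambda_i-\tau_i)\zeta\varphi_z\La_iu,
\end{equation}
and $\zeta\varphi_z\La_iu=\La_if_z-\zeta C_i^zu$.

The number $N=\sup_z\sum_i\|\La_if_z\|/w(z)$ is finite. The function $(\int\varphi)^{-1}\int_{z+Q_5}\varphi_{z'}\,dz'$ equals $1$ on $z+Q_3$. We use it as $\tilde\chi$ in (\ref{C3}) and obtain $\|\zeta C_i^zu\|\le(c(\eps)+c\eps N)w(z)$. If $r_2$ is small, then $|\lambda_i-\tau_i|\le\eps$ on $z+Q_2$. So (\ref{maxreg}) and (\ref{fz}) give $N\le c(\eps)+c\eps N$. For small $\eps$ we get $N\le c$, which proves the bound for $\La_iu$.

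It also shows that $F=\partial_tf_0+\sum_i\La_if_0$ satisfies $\|F\|\le cw(0)$. Now $f_0(2)=\int_0^{3/2}G_s*F(2-s)\,ds$, and by scaling $\|G_s*v\|_{C^\gamma}\le cs^{-\gamma/\alpha-d/(\alpha q)}\|v\|_q$. For large $q$, H\"older's inequality in $s$ gives $\|f_0(2)\|_{C^\gamma}\le cw(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm} (iii), (iv) and (v)]
Now the $\s_i^n$ have a common modulus of continuity and converge uniformly. Fix $t\le T$ and $x,y\in\Rd$. Put $r^\alpha=t\min(1/4,r_2^\alpha/T)$ and apply Lemma \ref{Lq} to
$$
u(s,\cdot)=p_n(t+(s-2)r^\alpha,x+r\,\cdot,y),\qquad w=cG_t(x+r\,\cdot-y).
$$
It shows that $\La_ip_n(\cdot,\cdot,y)$ is bounded in $L^q_{loc}$. So we can pass to the weak limit in the equation for $p_n$, which proves (iii). The lemma also gives, in the limit,
$$
\|p^A(t,x+r\,\cdot,y)\|_{C^\gamma(Q_1)}\le cG_t(x-y).
$$
This is (iv) for $|x-x'|<r$. For $|x-x'|\ge r$, (iv) follows from (\ref{comp}). If $\alpha>1$, we take $\gamma\in(1,\alpha)$ and use the lower bound in (\ref{comp}) to get (v).
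\end{proof}

\section{Optimality of the assumptions}

All three examples rest on one observation. If (\ref{comp}) holds, then by It\^o's formula the positive part of $\calL u$ cannot be much larger, on average, than $u$ and the negative part of $\calL u$. In this section constants may depend on all the data, but never on the index $\ell$.

\subsection{The Dini condition}

\begin{proof}[Proof of Theorem \ref{sharp} (i)]
On compact subsets of $(0,\infty)^d$ we have $G_s\le c\min(s^d,s^{-d/\alpha})$. By (\ref{Lg}),
$$
K(x):=\int_0^\infty\La_1G_s(x)\,ds=\frac1\alpha\,\partial_{x_1}\Big(x_1\int_0^\infty G_s(x)\frac{ds}s\Big),
$$
and the integrals converge locally uniformly there. The expression in brackets is positive. By dominated convergence it tends to $0$ as $x_1\to\infty$. So $K<0$ on some closed ball $U\subset(0,\infty)^d$. We take $U$ so small that the sets $2^{-n}U$ are disjoint. Choose a nonzero $\varphi\in C_c^\infty(U)$ with $0\le\varphi\le1$, and put
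$$
b(x)=c_0\sum_{n\ge1}\omega(2^{-n})\varphi(2^nx),\qquad\s_1=1+b,\qquad\s_2=\dots=\s_d=1.
$$
By concavity, $\omega(2^{-n})\min(1,2^nr)\le\omega(r)$. As $b$ is the supremum of its summands, $A$ has the modulus $\omega$ if $c_0$ is small.

Suppose that (\ref{comp}) holds. Then $m=\int_{T/2}^Tp^A(t,0,\cdot)\,dt$ is bounded, and bounded away from zero on the support of $b$. Let $\eps=2^{-\ell\alpha}$ and $u=\int_\eps^1G_s\,ds$. Then $\|u\|_1\le1$ and $\calL u=G_1-G_\eps-b\La_1u$. By It\^o's formula $\int m\,\calL u=\E^0u(X_T)-\E^0u(X_{T/2})$, so $|\int mb\,\La_1u|\le c$. On the other hand, by scaling,
$$
-\int mb\,\La_1u=c_0\sum_{n\ge1}\omega(2^{-n})\int_Um(2^{-n}x)\varphi(x)\int_{2^{(n-\ell)\alpha}}^{2^{n\alpha}}(-\La_1G_s(x))\,ds\,dx.
$$
There is $n_0$ such that for $n_0\le n\le\ell-n_0$ the $n$-th term is at least $c\,\omega(2^{-n})$. Every term is at most $c\min(1,2^{(\ell-n)d})$ in absolute value, so the other terms have a bounded sum. Letting $\ell\to\infty$ we get $\sum\omega(2^{-n})<\infty$, a contradiction.
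\end{proof}

\subsection{Reduction to periodic coefficients}

From now on ``periodic'' means $2\pi$-periodic in each variable. Integrals and norms of periodic functions refer to the normalized measure on the torus.

\begin{lemma}\label{glue}
Let $I\subset(0,\infty)$ be a compact interval containing $1$. Suppose that for infinitely many $\ell$ we are given smooth periodic functions $u_\ell$ and $\s_i^\ell$ such that $\s_i^\ell$ takes values in $I$, $\s_d^\ell=1$, and $|\s_i^\ell(x+he_i)-\s_i^\ell(x)|\le\omega(|h|)$. Let $\calL_\ell=-\sum_i\s_i^\ell\La_i$, and assume that
$$
|u_\ell|\le c_0,\qquad\calL_\ell u_\ell\ge-c_0,\qquad\int\calL_\ell u_\ell\to\infty.
$$
Then there is $A\in C^\infty$ for which the lower bound fails, the $\s_i$ take values in $I$, and (\ref{own}) holds with $c\,\omega$.
\end{lemma}

\begin{proof}
Choose $R_\ell$ such that $\p(|Z_t^{(d)}|>R_\ell)\sum_i\|\La_iu_\ell\|_\infty\le1$ for $t\le1$. Choose $z_\ell\in2\pi\mathbb Z$ and functions $\chi_\ell\in C_c^\infty(\R)$, $0\le\chi_\ell\le1$, with $\chi_\ell=1$ on $[z_\ell-R_\ell,z_\ell+R_\ell]$ and with disjoint supports escaping to infinity. Put
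$$
\s_i(x)=1+\sum_\ell\chi_\ell(x_d)(\s_i^\ell(x)-1).
$$
Since $\s_d=1$, these coefficients have the required regularity.

Start $X$ at $z_\ell e_d$. Its last coordinate is $z_\ell+Z^{(d)}$, so $\E|(\calL-\calL_\ell)u_\ell(X_t)|\le c$ for $t\le1$. By It\^o's formula,
$$
\int_0^1\E(\calL_\ell u_\ell+c_0)(X_t)\,dt\le c.
$$
The function $\calL_\ell u_\ell+c_0$ is nonnegative and periodic. If the lower bound held, the left-hand side would be at least $c'\int(\calL_\ell u_\ell+c_0)$, which tends to infinity.
\end{proof}

\subsection{Dimensions three and higher}

\begin{proof}[Proof of Theorem \ref{sharp} (ii)]
Only the coordinates $x_1,x_2,x_d$ will be used. Let $\ell$ be even and large.

\emph{Step 1. A model with independent variables.} Let
$$
\vartheta=(\vartheta_0,\vartheta_1,\dots,\vartheta_{2\ell})=(\vartheta_0,y_1,z_1,\dots,y_\ell,z_\ell)
$$
be independent and uniform on the circle. To each $\vartheta_k$ we assign a direction $j(k)$. It is $1$ for $\vartheta_0$ and for $y_n$ with $n$ even, $2$ for $y_n$ with $n$ odd, and $d$ for all $z_n$.

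Fix smooth functions $Y$ and $\psi$ on the circle as follows. We require $Y\ge0$, $\int Y=1$ and $\int|Y-1|\ge1.9$. We require $0\le\psi\le1$, $\int\psi=0.1$, and $\psi=1$ on a set of measure at least $0.09$. Put $P_n=\prod_{k<n}\psi(z_k)$ and
$$
S_1=0.001+\sum_{n\le\ell\text{ odd}}(P_n-P_{n+1})Y(y_n),\qquad S_2=0.001+\sum_{n\le\ell\text{ even}}(P_n-P_{n+1})Y(y_n).
$$
Let $S_i=1$ for $i\ge3$. Then $S_i$ does not depend on the variables of direction $i$. It is affine in each of the quantities $\psi(z_n)\in[0,1]$ and $Y(y_n)\in[0,\max Y]$, and it lies between $0.001$ and $1+\max Y$ for all their values. So its partial derivatives of order at most $2$ are bounded uniformly in $\ell$. The same is true of $S_i^k=\E[S_i\,|\,\vartheta_0,\dots,\vartheta_k]$.

Put $V^0=(\cos\vartheta_0)e_1$. For $k\ge1$ and $j=j(k)$ put
$$
V^k=V^{k-1}+\Delta_ke_j,\qquad\Delta_k=-\frac1{S_j^{k-1}}\sum_{i\ne j}(S_i^k-S_i^{k-1})V_i^{k-1}.
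$$
Then $\Delta_k$ has mean zero in $\vartheta_k$. Since $S_j^k=S_j^{k-1}$, the sum $\sum_iS_i^kV_i^k$ does not depend on $k$. So $V=V^{2\ell}$ satisfies
\begin{equation}\label{flux}
\Big|\sum_iS_iV_i\Big|=|S_1^0\cos\vartheta_0|\le c.
\end{equation}
The functions $V^k$, $\Delta_k$ and their derivatives of order at most $2$ are bounded by $c^\ell$.

\emph{Step 2. Growth of $V_1$.} Let $W_n$ be the new value of the component which is changed at the step of $y_n$. Put $W_0=\cos\vartheta_0$ and $W_{-1}=0$. Then $W_\ell=V_1$. Consider the event $B=\{\psi(z_n)=1\text{ for all }n\}$ and the step $k$ of $y_n$. On $B$ we have $S_j^{k-1}\le0.101$, and the only nonzero increment $S_i^k-S_i^{k-1}$ equals $0.9\,(Y(y_n)-1)$. Hence
$$
|W_n|\ge\frac{0.9}{0.101}\,|Y(y_n)-1|\,|W_{n-1}|-|W_{n-2}|\quad\text{on }B.
$$
The variable $y_n$ is independent of $(W_{n-1},\mathbf 1_B)$. So $w_n=\E[\,|W_n|\mid B]$ satisfies $w_n\ge16w_{n-1}-w_{n-2}$, and by induction $w_n\ge15w_{n-1}$. Since $\p(B)\ge0.09^\ell$,
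\begin{equation}\label{growth}
\E|V_1|\ge c\cdot1.35^\ell.
\end{equation}

\emph{Step 3. Realization on the torus.} Let $N=N_0^\ell$, where $N_0$ is a large integer, and substitute $\vartheta_k(x)=N^kx_{j(k)}$. Let $U_k=\La^{-1}\Delta_k$, where $\La^{-1}$ acts on $\vartheta_k$. This operator is a convolution with an integrable function, so $U_k$ obeys the same bounds as $\Delta_k$. Put
$$
u_\ell(x)=\cos x_1+\sum_{k=1}^{2\ell}N^{-k\alpha}U_k(\vartheta(x)).
$$
Fix $x,i,k$ and write $U_k(\vartheta(x+he_i))=F(h,h)$. Here the first argument of $F$ enters through $\vartheta_0,\dots,\vartheta_{k-1}$ and the second through $\vartheta_k$. Then $\La[F(0,\cdot)](0)$ equals $N^{k\alpha}\Delta_k$ if $i=j(k)$, and $0$ otherwise. The remainder $R(h)=F(h,h)-F(0,h)$ satisfies $R(0)=0$ and
$$
|R(h)+R(-h)|\le c^\ell\min(1,N^{2k-1}h^2).
$$
Therefore $|\La R(0)|\le c^\ell N^{k\alpha-\alpha/2}$. For large $N_0$ we obtain
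\begin{equation}\label{real}
|u_\ell|\le2,\qquad|\La_iu_\ell-V_i(\vartheta(\cdot))|\le1.
\end{equation}

Put $W(x)=V_1(\vartheta(x))$. While $x_{j(k)}$ runs through one period of $\vartheta_k$, the variables $\vartheta_0,\dots,\vartheta_{k-1}$ change by at most $2\pi/N$. Averaging over $\vartheta_{2\ell},\vartheta_{2\ell-1},\dots$ in turn, we get
$$
\Big|\int|W|-\E|V_1|\Big|\le c^\ell/N\le1.
$$

\emph{Step 4. The perturbation.} Let $\delta=1.2^{-\ell}$. Put $\s_1^\ell=S_1(\vartheta(\cdot))-\delta\tanh W$, and $\s_i^\ell=S_i(\vartheta(\cdot))$ for $i\ge2$. By (\ref{flux}) and (\ref{real}),
$$
|\calL_\ell u_\ell-\delta W\tanh W|\le c.
$$
Since $W\tanh W\ge(|W|-1)_+$, we have $\calL_\ell u_\ell\ge-c$, and $\int\calL_\ell u_\ell\to\infty$ by (\ref{growth}).

The function $S_i(\vartheta(x))$ does not depend on $x_i$. So the increment of $\s_i^\ell$ in the direction $e_i$ is at most $\delta\min(2,e^{c\ell^2}|h|)$. If $|h|\le e^{-2c\ell^2}$, this is at most $|h|^{1/2}$. If $e^{-2c\ell^2}<|h|<1$, it is at most $2\delta\le2\exp(-c'\sqrt{\log(1/|h|)})$. Lemma \ref{glue} finishes the proof.
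\end{proof}

\subsection{The H\"older threshold}

Here the frequencies have to grow geometrically, and approximate solutions are no longer accurate enough. We solve the equation exactly and estimate one Fourier coefficient of the solution.

\begin{proof}[Proof of Theorem \ref{sharp} (iii)]
Let $D=\lfloor(d-1)/2\rfloor$. If $C$ is large, then $D\ge16$ and $D\ge d/4$. Let $q$ be the least even integer with $q^\alpha\ge D$. Then $q\ge4$ and $q^\alpha\le4D$. Put $N_n=q^n$. Let $I_n=\{1,\dots,D\}$ for even $n$, and $I_n=\{D+1,\dots,2D\}$ for odd $n$. Put $\mathbf 1_n=\sum_{j\in I_n}e_j$. Let $\ell$ be odd and large, and write $N=N_{\ell+1}$.

\emph{Step 1. The equation.} We use the Riesz products
$$
\varphi_n(x)=\frac12\operatorname{Im}\prod_{j\in I_n}\Big(1+\frac{\mathrm i\cos N_nx_j}{\sqrt D}\Big).
$$
Then $|\varphi_n|\le\sqrt e/2<1$. For $j\in I_n$, the Fourier coefficient of $\varphi_n$ at $N_ne_j$ is $1/(4\sqrt D)$. For $i\in I_n$ the function
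$$
s_{n,i}(x)=\cos\big(N_n(\mathbf 1_n-e_i)\cdot x\big)\,\varphi_{n+1}(x)
$$
is bounded by $1$ and does not depend on $x_i$.

Next we define subsets $E_n$ of the circle, each a union of arcs of the grid of mesh $2\pi/N_{n+1}$. The set $E_1$ is the whole circle, and $E_{n+1}$ is the union of the left halves of the arcs of $E_n$. So $E_n$ has measure $2^{1-n}$. Let $\psi_n$ be smooth, $0\le\psi_n\le1$, supported in the open right halves of the arcs of $E_n$, with mean at least $1/4$ over each of these arcs. The supports of the $\psi_n$ are disjoint. Put
$$
J=1+\sum_{i=1}^d\La_i,\qquad T_n=\psi_n(x_d)\sum_{i\in I_n}s_{n,i}\La_i,\qquad T(\zeta)=\sum_{n=1}^\ell\zeta_nT_n,\quad\zeta\in\R^\ell.
$$
The coefficient of $\La_i$ in $T(\zeta)$ is bounded by $|\zeta|_\infty$ and commutes with $\La_i^{1/2}$. So $J^{-1}T(\zeta)$ has norm at most $|\zeta|_\infty$ with respect to $\|\cdot\|_{(1/2)}$. For $|\zeta|_\infty<1$ the equation $Ju-T(\zeta)u=\varphi_1$ on the torus therefore has the solution
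\begin{equation}\label{neumann}
u=\sum_{k\ge0}(J^{-1}T(\zeta))^kJ^{-1}\varphi_1.
\end{equation}
Let $\Phi_k(\zeta)$ be $N^\alpha$ times the Fourier coefficient of the $k$-th term at
$$
\xi^*=\sum_{n=1}^\ell N_n\mathbf 1_n+Ne_1.
$$
It is a homogeneous polynomial of degree $k$. Since $\xi_1^*\ge N$,
\begin{equation}\label{Phik}
|\Phi_k(\zeta)|\le N^{\alpha/2}|\zeta|_\infty^k\le B|\zeta|_\infty^k,\qquad B=(2\sqrt D)^{\ell+1}.
\end{equation}

\emph{Step 2. The coefficient of $\zeta_1\cdots\zeta_\ell$ in $\Phi_\ell$ is at least $c_1^\ell B$, where $c_1=c_1(\alpha)\in(0,1)$.} This coefficient is a sum over all orders in which $T_1,\dots,T_\ell$ can be applied. Expand each summand in exponentials of $x_1,\dots,x_{2D}$. A term of the expansion is specified by indices $i_n\in I_n$ and signs in the cosines, for $n\le\ell$, and by frequencies $N_nv_n$ of $\varphi_n$, for $n\le\ell+1$. Here $v_n\in\{-1,0,1\}^{I_n}$. Its total frequency is
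$$
\sum_{n\le\ell}N_n\big(v_n\pm(\mathbf 1_n-e_{i_n})\big)+Nv_{\ell+1}.
$$
A sum $\sum k_nq^n$ with integers $|k_n|\le3$ vanishes only if all $k_n$ do. So the total frequency equals $\xi^*$ exactly when all signs are $+$, $v_n=e_{i_n}$ for $n\le\ell$, and $v_{\ell+1}=e_1$.

In such a term all the Fourier coefficients involved are positive. Each $\La_{i_n}$ multiplies by a nonnegative number, and $\psi_n\ge0$. Each $J^{-1}$ acts on functions of $x_d$ as a resolvent $(\mu+\La)^{-1}$, which preserves positivity. So all contributions are nonnegative, and we may keep only those in which $T_1$ acts first, then $T_2$, and so on.

Fix $i_1,\dots,i_\ell$ and put $i_{\ell+1}=1$. The $n$-th resolvent, $n\le\ell+1$, acts at the frequency $\sum_{k<n}N_k\mathbf 1_k+N_ne_{i_n}$. As $q^\alpha\ge D$, its parameter satisfies
$$
\mu\le1+2D(2N_{n-1})^\alpha+(2N_n)^\alpha\le13N_n^\alpha.
$$
It is followed by a factor not smaller than $N_n^\alpha$, which comes from $\La_{i_n}$ or, for $n=\ell+1$, from the definition of $\Phi_\ell$. Put $\Pi_n=N_n^\alpha(13N_n^\alpha+\La)^{-1}$. Summing over the $D^\ell$ choices of indices, we see that our coefficient is at least
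\begin{equation}\label{chain}
D^\ell\,2^{-\ell}(4\sqrt D)^{-\ell-1}\int\Pi_{\ell+1}\psi_\ell\Pi_\ell\cdots\psi_1\Pi_11.
\end{equation}
On the line, $\Pi_n$ is the convolution with $N_nk(N_n\,\cdot)$, where $k=\int_0^\infty e^{-13s}g_s\,ds$. The function $k$ has a positive lower bound on $[-2\pi,2\pi]$. So there is $c_0=c_0(\alpha)\in(0,1)$ such that, for $f\ge0$, on each arc of length $2\pi/N_n$ the function $\Pi_nf$ is at least $c_0$ times the mean of $f$ over that arc. By induction,
$$
\Pi_{n+1}\psi_n\cdots\psi_1\Pi_11\ge\frac1{13}\Big(\frac{c_0}4\Big)^n\quad\text{on }E_n.
$$
Thus (\ref{chain}) is at least $B(c_0/128)^\ell/(104D)$. For large $\ell$ the claim follows with $c_1=c_0/256$.

\emph{Step 3. The choice of $\zeta$.} The coefficient in Step 2 is the average of $\eps_1\cdots\eps_\ell\Phi_\ell(\eps)$ over $\eps\in\{-1,1\}^\ell$. So $|\Phi_\ell(\eps)|\ge c_1^\ell B$ for some $\eps$. Put
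$$
F(\tau)=\sum_{k\ge0}\Phi_k(\eps)\tau^k,\qquad\rho=c_1\kappa/24.
$$
By Bernstein's lemma, a polynomial of degree at most $2\ell$ which is bounded by $1$ on $[-1,1]$ is bounded by $(1+\sqrt2)^{2\ell}\le6^\ell$ on the unit circle. So its coefficients are at most $6^\ell$ in absolute value. Apply this to the Taylor polynomial of $F(\rho\,\cdot)$ of degree $2\ell$, and bound the remainder by (\ref{Phik}). We obtain
$$
\max_{-\rho\le\tau\le\rho}|F(\tau)|\ge B\Big(\frac{c_1\rho}6\Big)^\ell-2B\rho^{2\ell+1}\ge\frac B2\Big(\frac{c_1\rho}6\Big)^\ell\ge(c_2\kappa\sqrt D)^\ell,\qquad c_2=\frac{c_1^2}{72}.
$$
Fix a maximizing $\tau$ and let $u=u_\ell$ be given by (\ref{neumann}) with $\zeta=\tau\eps$. Then
\begin{equation}\label{resolvent}
u+\sum_i\s_i^0\La_iu=\varphi_1,
\end{equation}
where $\s_i^0$ is smooth and independent of $x_i$, $|\s_i^0-1|\le\kappa/24$, and $\s_d^0=1$. As in Lemma \ref{smooth}, $u$ is smooth. By the maximum principle $|u|\le1$.

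Put $W=\La_1u$. Then $\|W\|_1\ge|\widehat W(\xi^*)|\ge|F(\tau)|$. We take $C\ge8/c_2$. Then $c_2\kappa\sqrt D\ge4D^{\beta/\alpha}$, while $N^\beta\le(2D^{\beta/\alpha})^{\ell+1}$. Hence
\begin{equation}\label{Wlarge}
\|W\|_1\ge c\,2^\ell N^\beta.
\end{equation}

\emph{Step 4. Regularity of $W$ in $x_1$.} Let $M=(3/2)^\ell N$ and write $\partial$ for $\partial_{x_1}$. We claim that for large $\ell$
\begin{equation}\label{bern}
\|\partial W\|_1\le3M\|W\|_1.
\end{equation}
As functions of $x_1$, $\s_i^0-1$ and $\varphi_1$ are trigonometric polynomials of degree at most $N$, bounded by $1$. So their $k$-th derivatives are bounded by $N^k$. Also, $\partial^k\s_i^0$ does not depend on $x_i$. Differentiate (\ref{resolvent}) $k$ times and take the scalar product with $\partial^ku$. By induction, $\|\partial^ku\|_{(1/2)}\le c(k)N^k$.

Let $W'$ be the part of the Fourier series of $W$ with $|\xi_1|>M$. For $k\ge3$,
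$$
\|W'\|_2+\|\partial W'\|_2\le2M^{3-k}\|\partial^ku\|_2\le2c(k)M^3(2/3)^{k\ell}.
$$
This is at most $1$ if $k$ is a large fixed number and $\ell$ is large. Bernstein's inequality for $W-W'$ now gives $\|\partial W\|_1\le M(\|W\|_1+1)+1$, and (\ref{bern}) follows.

\emph{Step 5. The perturbation.} Let $h=1/(100M)$ and
$$
U=\{x:\ W(x+re_1)>0\text{ for all }|r|\le h\}.
$$
This set is open. If $W(x)>0$ and $x\notin U$, then $W(x)\le\int_{-h}^h|\partial W(x+re_1)|\,dr$. Since $\int W=0$, it follows that $\int_UW\ge\frac12\|W\|_1-2h\|\partial W\|_1\ge0.44\|W\|_1$. Choose a smooth periodic $\chi$ supported in $U$, with $0\le\chi\le1$ and $\int\chi W\ge0.4\|W\|_1$. Put
$$
b(x)=\frac1{2h}\int_{-h}^h\chi(x+re_1)\,dr.
$$
Then $0\le b\le1$, $|\partial b|\le1/h$ and $bW\ge0$. Moreover $\int bW\ge\int\chi W-h\|\partial W\|_1\ge\|W\|_1/4$.

Finally let $\s_1^\ell=\s_1^0-h^\beta b$, and $\s_i^\ell=\s_i^0$ for $i\ge2$. For large $\ell$ these functions take values in $[1-\kappa,1+\kappa]$. They satisfy
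$$
|\s_i^\ell(x+re_i)-\s_i^\ell(x)|\le h^\beta\min(1,|r|/h)\le|r|^\beta\wedge1.
$$
By (\ref{resolvent}), $\calL_\ell u=u-\varphi_1+h^\beta bW\ge-2$. By (\ref{Wlarge}) and $\beta<1$,
$$
\int\calL_\ell u\ge cM^{-\beta}\|W\|_1-2\ge c\,(4/3)^\ell-2\to\infty.
$$
An application of Lemma \ref{glue} ends the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} R. F. Bass, Z.-Q. Chen, \emph{Systems of equations driven by stable processes}, Probab. Theory Related Fields 134 (2006), 175--214.

\bibitem{CHZ} Z.-Q. Chen, Z. Hao, X. Zhang, \emph{H\"older regularity and gradient estimates for SDEs driven by cylindrical $\alpha$-stable processes}, Electron. J. Probab. 25 (2020), 1--23.

\bibitem{CZ} Z.-Q. Chen, X. Zhang, \emph{Heat kernels and analyticity of non-symmetric jump diffusion semigroups}, Probab. Theory Related Fields 165 (2016), 267--312.

\bibitem{CZ2} Z.-Q. Chen, X. Zhang, \emph{Heat kernels for time-dependent non-symmetric mixed L\'evy-type operators}, arXiv:2010.03687.

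\bibitem{CFM} S. Conti, D. Faraco, F. Maggi, \emph{A new approach to counterexamples to $L^1$ estimates: Korn's inequality, geometric rigidity, and regularity for gradients of separately convex functions}, Arch. Ration. Mech. Anal. 175 (2005), 287--300.

\bibitem{Co} H. O. Cordes, \emph{\"Uber die erste Randwertaufgabe bei quasilinearen Differentialgleichungen zweiter Ordnung in mehr als zwei Variablen}, Math. Ann. 131 (1956), 278--312.

\bibitem{FU} M. Fukushima, T. Uemura, \emph{Jump-type Hunt processes generated by lower bounded semi-Dirichlet forms}, Ann. Probab. 40 (2012), 858--889.

\bibitem{JS} J. Jacod, A. N. Shiryaev, Limit Theorems for Stochastic Processes, 2nd ed., Springer, Berlin (2003).

\bibitem{KKK} M. Kassmann, K.-Y. Kim, T. Kumagai, \emph{Heat kernel bounds for nonlocal operators with singular kernels}, J. Math. Pures Appl. 164 (2022), 1--26.

\bibitem{KW} M. Kassmann, M. Weidner, \emph{Nonlocal operators related to nonsymmetric forms I: H\"older estimates}, arXiv:2203.07418.

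\bibitem{KKS} V. Knopova, A. Kulik, R. Schilling, \emph{Construction and heat kernel estimates of general stable-like Markov processes}, arXiv:2005.08491.

\bibitem{KR} T. Kulczycki, M. Ryznar, \emph{Transition density estimates for diagonal systems of SDEs driven by cylindrical $\alpha$-stable processes}, ALEA Lat. Am. J. Probab. Math. Stat. 15 (2018), 1335--1375.

\bibitem{KRS} T. Kulczycki, M. Ryznar, P. Sztonyk, \emph{Strong Feller property for SDEs driven by multiplicative cylindrical stable noise}, Potential Anal. 55 (2021), 75--126.

\bibitem{LST} N. Q. Le, Q. Sun, H. V. Tran, \emph{Unbounded variation solutions for uniformly elliptic equations in nondivergence form in dimension three}, arXiv:2608.13380.

\bibitem{Me} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa 17 (1963), 189--206.

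\bibitem{Na} N. Nadirashvili, \emph{Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 24 (1997), 537--549.

\bibitem{St} E. M. Stein, Singular Integrals and Differentiability Properties of Functions, Princeton University Press, Princeton (1970).

\bibitem{Xu} F. Xu, \emph{A class of singular symmetric Markov processes}, Potential Anal. 38 (2013), 207--232.

\end{thebibliography}
\end{document}
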